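# Holomorphic conjugacies of Hénon maps are polynomial: a proof by Harnack's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantat and Dujardin proved that a biholomorphism conjugating two loxodromic polynomial automorphisms $f,g$ of $\mathbb C^2$ is polynomial. We give a short elementary proof of their full theorem. The analytic step is one application of Harnack's inequality in a disc, and it uses no currents, Green functions or stable manifolds. We also lower their bound on the degree of a conjugacy from $2^{57}(\deg f\deg g)^{29}$ to $(\deg f\deg g)^{1/2}$, which is optimal up to a factor of $2$.

## 1. Introduction

Let $G$ be the group of polynomial automorphisms of $\mathbb C^2$. An element $f\in G$ is *loxodromic* if $\lim_n(\deg f^n)^{1/n}>1$. We write composition as a product.

**Theorem.** *Let $f,g\in G$ be loxodromic and defined over a subfield $K\subset\mathbb C$. Let $\varphi:\mathbb C^2\to\mathbb C^2$ be a biholomorphism with $\varphi f\varphi^{-1}=g$. Then:*

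1. *$\varphi$ is a polynomial automorphism.*
2. *$\varphi$ is defined over a finite extension of $K$.*
3. *There is a polynomial automorphism $\psi$, defined over a finite extension of $K$, such that $\psi f=g\psi$ and*
$$\deg\psi\le\sqrt{\deg f\cdot\deg g}.$$

### Previous results

Friedland and Milnor [FM] conjectured that holomorphically conjugate loxodromic automorphisms are polynomially conjugate, and proved this in degrees $2$ and $3$. Cantat and Dujardin [CD, Theorem A] proved the theorem above, with the bound $2^{57}(\deg f\deg g)^{29}$ in (3).

Earlier, Bera, Pal and Verma [BPV] had shown that a biholomorphism preserving both the forward and the backward escaping sets of a Hénon map is polynomial. Like [CD], they use the rigidity of invariant currents. Bera and Verma [BV], and Mahima and Pal [MP], recently obtained such results assuming only that the forward escaping set is preserved. Their proofs combine earlier rigidity arguments with the Hubbard–Oberste-Vorth covering of that set. The simplest previous proof of the theorem that we know is the one in [CD].

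### What is new

The new contributions are the proof and the bound in (3). In each part, a direct argument replaces the substantial results quoted in [CD].

| Part | Tools in [CD] | Tools here |
|---|---|---|
| (1) | Green functions; uniqueness of the positive closed current on the non-escaping set [FS]; existence of saddle points [BLS]; density of their stable manifolds [BS2] | Harnack's inequality in a disc |
| (2) | The structure of centralizers [L, BC] | A bounded algebraic subset of $\mathbb C^N$ is finite |
| (3) | The conjugacy bound in the Cremona group [BC]; resolution of indeterminacies; absence of invariant curves | The Bass–Serre tree of $G$ |

The only facts about $G$ that we quote are the following classical ones, which all come from Jung's theorem. Let $\mathcal A\subset G$ be the affine group. Let $\mathcal E\subset G$ be the group of elementary automorphisms $(x,y)\mapsto(\alpha x+p(y),\beta y+\gamma)$.

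* **(F1)** (Jung; see [FM, §2].) The group $G$ is the amalgamated product of $\mathcal A$ and $\mathcal E$ over $\mathcal A\cap\mathcal E$.
* **(F2)** [FM, Theorem 2.1]. The degree of a product whose factors lie alternately in $\mathcal A\setminus\mathcal E$ and $\mathcal E\setminus\mathcal A$ is the product of the degrees of the factors.
* **(F3)** [FM, §2]. Every loxodromic element is conjugate in $G$ to a *Hénon map*, by which we mean a product $h=h_m\cdots h_1$ with $m\ge1$ and
$$h_i(x,y)=(p_i(x)+\delta_i y,\;x),\qquad \delta_i\ne0,\quad d_i=\deg p_i\ge2 .$$

## 2. Elementary estimates

Put $\|(x,y)\|=\max(|x|,|y|)$. For $R>1$, let
$$V^+=\{|x|\ge\max(|y|,R)\},\qquad V^-=\{|y|\ge\max(|x|,R)\}.$$
Then
$$V^+\cup V^-=\{\|z\|\ge R\},\qquad V^+\cap V^-=\{|x|=|y|\ge R\}.$$
The following estimates are standard (see [FM, BS1]). We include the proof for completeness.

**Lemma 1.** *Let $h$ be a Hénon map and let $d=d_1\cdots d_m$. For every sufficiently large $R$ there is $C>0$ with the following properties.*

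* **(a)** *For all $z\in\mathbb C^2$ and $n\ge0$, we have $\log^+\|h^n(z)\|\le d^n(\log^+\|z\|+C)$.*
* **(b)** *If $z\in V^+$, then the forward orbit of $z$ is unbounded, and $\log\|h^n(z)\|\ge d^n(\log\|z\|-C)$ for all $n\geq 0$.*
* **(c)** *If every point of a compact set $X$ has unbounded forward orbit, then $h^n(X)\subset V^+$ for some $n\ge0$.*

*The same statements hold with $(h^{-1},V^-)$ in place of $(h,V^+)$.*

*Proof.* Exchanging $x$ and $y$ turns $h^{-1}$ into a Hénon map with the same $d$. So everything we prove for $(h,V^+)$ also holds for $(h^{-1},V^-)$.

Let $c_i$ be the leading coefficient of $p_i$. If $R$ is large, then on $V^+$
$$|p_i(x)+\delta_iy|\ge\tfrac12|c_i||x|^{d_i}\ge2|x| .$$
Hence each $h_i$ maps $V^+$ into its interior and at least doubles the norm there. The same is then true of $h$. For a suitable $C$ we also obtain
$$\log\|h(z)\|\ge d\log\|z\|-C\quad\text{on }V^+,$$
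and, since $\deg h\le d$,
$$\log^+\|h(z)\|\le d\log^+\|z\|+C\quad\text{on }\mathbb C^2 .$$
Iterating gives (a) and (b), because $1+d+\dots+d^{n-1}\le d^n$.

For (c), let $z\in X$. Since its orbit is unbounded, there is $k\ge1$ with $\|h^k(z)\|>\max(R,\|h^{k-1}(z)\|)$. The map $h^{-1}$ increases the norm on $V^-$, so $h^k(z)\notin V^-$. Therefore $h^k(z)\in \operatorname{int}V^+$. Thus the increasing open sets $h^{-n}(\operatorname{int}V^+)$ cover $X$, and by compactness one of them contains $X$. ∎

## 3. The conjugacy is polynomial

By Cauchy's inequalities, it suffices to bound $\varphi$ on the large tori $|x|=|y|=r$. These tori lie in $V^+\cap V^-$, so their points escape in both directions of time.

**Proposition 2.** *Let $f,g\in G$ be loxodromic, and let $\varphi:\mathbb C^2\to\mathbb C^2$ be a proper holomorphic map with $\varphi f=g\varphi$. Then $\varphi$ is polynomial.*

*Proof.* By (F3), after polynomial changes of coordinates in the source and the target, we may assume that $f$ and $g$ are Hénon maps. Fix $R$ so that Lemma 1 applies to both, and let $d$ and $C$ be the constants for $g$. Put
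$$M=\max_{\|z\|\le eR}\log^+\|\varphi(z)\| .$$

Let $t\ge1$, and let $z=(x,y)$ satisfy $|x|=|y|=Re^t$. We claim that either $\|\varphi(z)\|<R$ or
$$\log\|\varphi(z)\|\le 2(M+C)\,t+C. \tag{3.1}$$

Suppose that $\varphi(z)\in V^+$. For every complex number $w$ with $|w|\le t$, the point $e^wz$ lies in $V^+\cap V^-$. By (b), its forward $f$-orbit is unbounded. Since $\varphi$ is proper and $g^n\varphi=\varphi f^n$ for all $n\in\mathbb Z$, the forward $g$-orbit of $\varphi(e^wz)$ is unbounded too. By (c), there is $n\geq0$ such that
$$g^n\varphi(e^wz)\in V^+\qquad\text{for all }|w|\le t .$$

On $V^+$ the norm is the modulus of the first coordinate, and it exceeds $1$. Hence
$$u(w)=\log\|g^n\varphi(e^wz)\|$$
is a positive harmonic function on the disc $|w|<t$. Harnack's inequality gives
$$u(0)\le\frac{t+|w|}{t-|w|}\,u(w).$$
Take $w=1-t$, so that $\|e^wz\|=eR$. Using (b) on the left and (a) on the right, we get
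$$d^n\bigl(\log\|\varphi(z)\|-C\bigr)\;\le\;u(0)\;\le\;2t\,u(1-t)\;\le\;2t\,d^n(M+C).$$
The integer $n$ depends on $z$, but the factor $d^n$ cancels, and (3.1) follows.

If $\varphi(z)\in V^-$, the same argument applies with $f^{-1}$, $g^{-1}$, $V^-$ and the second coordinate. This proves the claim.

Consequently $\|\varphi\|=O(r^{2(M+C)})$, uniformly on the torus $|x|=|y|=r$, as $r\to\infty$. By Cauchy's inequalities, the coefficient of $x^jy^k$ in the Taylor series of $\varphi$ is $O(r^{2(M+C)-j-k})$. It therefore vanishes when $j+k>2(M+C)$. ∎

The plan of deducing polynomiality from a growth bound is that of [BPV, CD]. There, the bound comes from identifying the pullbacks of the Green functions by $\varphi$. Harnack's inequality makes that identification unnecessary.

## 4. The field of definition

**Proposition 3.** *Let $f,g\in G$ be loxodromic and let $D\ge1$. The set $X_D(f,g)$ of polynomial maps $\psi:\mathbb C^2\to\mathbb C^2$ with $\deg\psi\le D$ and $\psi f=g\psi$ is finite. If $f$ and $g$ are defined over $K$, then the coefficients of each such $\psi$ are algebraic over $K$.*

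*Proof.* For $\theta\in G$, the map $\psi\mapsto\theta\psi$ injects $X_D(f,g)$ into $X_{D\deg\theta}(f,\theta g\theta^{-1})$. So, to prove finiteness, we may assume by (F3) that $g$ is a Hénon map. Take $R,d,C$ from Lemma 1 for $g$.

Let $P_D$ be the finite-dimensional vector space of polynomial maps of degree at most $D$. Give it the norm $N(\psi)=\max_{\|z\|\le1}\|\psi(z)\|$. All norms on $P_D$ are equivalent, so there is $B>0$ such that
$$\max_{\|z\|\le1}\|\psi f^{\pm1}(z)\|\le B\,N(\psi)\qquad\text{for all }\psi\in P_D .$$

Let $\psi\in X_D(f,g)$ with $N(\psi)\ge R$. Choose $z$ with $\|z\|\le1$ and $\|\psi(z)\|=N(\psi)$. Then $\psi(z)\in V^\pm$ for one choice of sign. With that sign, (b) gives
$$d\bigl(\log N(\psi)-C\bigr)\le\log\|g^{\pm1}\psi(z)\|=\log\|\psi f^{\pm1}(z)\|\le\log N(\psi)+\log B .$$
Since $d\ge2$, this bounds $N(\psi)$. Thus $X_D(f,g)$ is a bounded algebraic subset of the complex vector space $P_D$, and so it is finite.

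Now return to the original $f$ and $g$. The relation $\psi f=g\psi$ is a system of polynomial equations over $K$ in the coefficients of $\psi\in P_D$. It has finitely many complex solutions. By the Nullstellensatz, they are all algebraic over $K$. ∎

The last paragraph is as in [CD]. For commuting maps, Lee and Ye [LY] prove related finiteness results using preperiodic points.

## 5. The degree bound

We slide a given conjugacy along the axis of $g$ in the Bass–Serre tree. This is a standard device in amalgamated products. See [L] for the use of this tree in the study of $G$.

By (F1), the graph with vertex set $G/\mathcal A\sqcup G/\mathcal E$, in which $h\mathcal A$ is joined to $h\mathcal E$ for each $h\in G$, is a tree [S, I.4.1]. The group $G$ acts on it without inverting edges. Let $o$ be the vertex $\mathcal A$, and write $[v,v']$ for the geodesic between two vertices.

We first record two consequences of (F2):
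$$\deg h^{-1}=\deg h\quad\text{for all } h\in G, \tag{5.1}$$
$$\deg(ab)=\deg a\cdot\deg b\quad\text{whenever } ao\in[o,abo]. \tag{5.2}$$
Indeed, write $h=\alpha_0e_1\alpha_1\cdots e_k\alpha_k$ with $e_i\in\mathcal E\setminus\mathcal A$, $\alpha_i\in\mathcal A$, and $\alpha_i\notin\mathcal E$ for $0<i<k$. By (F2), $\deg h=\prod_i\deg e_i$. Since $\deg e_i^{-1}=\deg e_i$, we get (5.1).

The vertices of $[o,ho]$ that lie in $G/\mathcal A$ are $w_0o,\dots,w_ko$, where $w_0=\mathrm{id}$ and $w_j=\alpha_0e_1\cdots\alpha_{j-1}e_j$. So if $h=ab$ and $ao\in[o,ho]$, then $a\in w_j\mathcal A$ for some $j$. Hence $\deg a=\prod_{i\le j}\deg e_i$ and $\deg b=\prod_{i>j}\deg e_i$, which gives (5.2).

**Proposition 4.** *Let $f,g\in G$ be loxodromic, and let $\varphi\in G$ satisfy $\varphi f\varphi^{-1}=g$. For some $n\in\mathbb Z$, the conjugacy $\psi=g^n\varphi$ satisfies $(\deg\psi)^2\le\deg f\cdot\deg g$.*

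*Proof.* An element that fixes a vertex is conjugate into $\mathcal A$ or $\mathcal E$, so its iterates have bounded degree. Thus $f$ fixes no vertex. By [S, I.6.4], it acts as a nontrivial translation on a unique bi-infinite geodesic $L_f$. The same holds for $g$, and $\varphi(L_f)=L_g$.

Let $p$ be the vertex of $L_f$ nearest to $o$. The path formed by $[o,p]$, $[p,fp]$ and $[fp,fo]$ has no backtracking, so $[p,fp]\subset[o,fo]$. Similarly $[q,gq]\subset[o,go]$, where $q$ is the vertex of $L_g$ nearest to $o$.

The segment $[p,fp]$ contains an edge, and hence a vertex of the form $ao$ with $a\in G$. The vertex $\varphi ao$ lies on $L_g$, and the translates of $[q,gq]$ by powers of $g$ cover $L_g$. So we can choose $\psi=g^n\varphi$ with $\psi ao\in[q,gq]$.

Put $b=a^{-1}f$. Then (5.2) applies to both factorizations
$$f=a\,b,\qquad g=(\psi a)(b\psi^{-1}).$$
Now write $\psi=(\psi a)a^{-1}$ and $\psi^{-1}=b^{-1}(b\psi^{-1})$. By (5.1) and submultiplicativity of the degree,
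$$(\deg\psi)^2=\deg\psi\cdot\deg\psi^{-1}\le\deg(\psi a)\,\deg a\;\deg b\,\deg(b\psi^{-1})=\deg f\cdot\deg g. \qquad ∎$$

**Proof of the Theorem.** A biholomorphism is proper, so Proposition 2, applied to $\varphi$ and $\varphi^{-1}$, gives (1). Proposition 3, applied to the same two maps, gives (2). Proposition 4 gives a conjugacy $\psi$ with the degree bound in (3). By Proposition 3 again, $\psi$ and $\psi^{-1}$ are defined over a finite extension of $K$. ∎

**Sharpness of (3).** Let $f(x,y)=(x^2+y,x)$ and $\theta(x,y)=(x+y^m,y)$ with $m\ge3$. Then
$$g=\theta f\theta^{-1}=\bigl((x-y^m)^m+(x-y^m)^2+y,\;x-y^m\bigr)$$
has degree $m^2$. Any $\psi\in G$ with $g=\psi f\psi^{-1}$ satisfies $\deg g\le2(\deg\psi)^2$ by (5.1). Equivalently,
$$\deg\psi\ge\tfrac12\sqrt{\deg f\cdot\deg g}.$$
Since $m$ is arbitrary, the exponent $1/2$ cannot be lowered, and the bound is optimal up to a factor of $2$.
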